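\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\assign}{:=}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\notto}{\not\to}
\newcommand{\EXP}{\mathrm{EXPTIME}}
\newcommand{\blank}{{\circ}}
\newcommand{\full}{{\bullet}}
\newcommand{\err}{{\ast}}
\newcommand{\Blank}{\bar{\circ}}
\newcommand{\Full}{\bar{\bullet}}
\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Linear Maltsev conditions in idempotent algebras]{The complexity of linear Maltsev conditions in idempotent algebras}
\author{Claude}
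\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the problem of deciding whether a finite idempotent algebra satisfies a fixed strong linear Maltsev condition. It has been asked whether this can always be done in polynomial time. We show that it cannot: the problem is $\EXP$-complete for a condition in two variables and two ternary operation symbols. More generally, we assign a strong linear idempotent Maltsev condition to each finite graph in such a way that implication between the conditions coincides with the homomorphism order on graphs. Testing this condition in idempotent algebras takes polynomial time if the graph has a loop and is $\EXP$-complete otherwise. In particular, every countable partial order is realized by hard conditions ordered by implication. For graphs with edges, we use an invariant relation modelled on the antiaxiomatic rules which P\v{r}enosil used to encode graphs in extensions of Belnap--Dunn logic.
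\end{abstract}

\maketitle

\section{Introduction}

  This paper is concerned with the cost of finding out whether a finite algebra has term operations which satisfy a prescribed finite set of identities. Such a set is called a \emph{strong Maltsev condition}. It is \emph{linear} if operation symbols are never nested in it. Many of the conditions which matter in universal algebra and in constraint satisfaction are linear, for example the existence of a Maltsev term, of a majority term, or of a chain of J\'{o}nsson terms of a given length.

  Freese \& Valeriote~\cite{fv09} found that the cost depends sharply on whether the algebra is idempotent. Several classical properties of the variety generated by a finite algebra, such as congruence distributivity, are $\EXP$-complete in general but decidable in polynomial time for idempotent algebras. Polynomial-time tests for idempotent algebras are now known for Maltsev and majority terms~\cite{fv09}, near-unanimity and edge terms~\cite{horowitz13}, Hagemann--Mitschke terms~\cite{vw14}, weak near-unanimity terms~\cite{kazda21}, and all the conditions defined by paths in the sense of Kazda \& Valeriote~\cite{kv20}. These tests rely on a \emph{local--global property}: terms which satisfy the identities on small sets of tuples can be composed into terms which satisfy them everywhere. They have led to the question whether every strong linear idempotent Maltsev condition can be tested in polynomial time in idempotent algebras (see \cite{fnv19,kv20,kovz20}).

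  Two kinds of results come close to a negative answer. Freese, Nation \& Valeriote~\cite{fnv19} proved that testing for a semilattice term is $\EXP$-complete in idempotent algebras, but associativity is not a linear identity. Among linear conditions, the local--global property is known to fail for minority terms~\cite{kovz20} and for symmetric terms of arity at least three~\cite{kk22}. This excludes one algorithm without giving a lower bound, and testing for a minority term is in fact in NP~\cite{kovz20}. As far as we know, no strong linear condition has been shown to be even NP-hard for idempotent algebras.

  We answer the question in the negative. It is $\EXP$-complete to decide whether a finite idempotent algebra has ternary term operations $w$ and $h$ such that
\begin{align*}
  w(x, y, y) \approx w(y, x, y) \approx w(y, y, x) & \approx h(x, y, x), & h(y, x, x) & \approx y.
\end{align*}
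  Because $\mathrm{P} \neq \EXP$, the answer does not depend on any unproved hypothesis. This condition is the strongest member of a family of conditions $\Sigma_{G}$ indexed by finite graphs (Section~\ref{sec: conditions}), and we determine the complexity of every member.

  The encoding of graphs comes from algebraic logic. P\v{r}enosil~\cite[Section~10]{prenosil23} embedded the homomorphism order on graphs into the lattice of extensions of Belnap--Dunn logic by means of \emph{explosive} rules, which declare a formula to be inconsistent. His rule $(\alpha_{G})$ concerns a disjunction with one disjunct for each vertex of $G$, and this disjunct lists the non-neighbors of the vertex. A matrix built from a graph $H$ can only refute the rule if there is a homomorphism $H \to G$, since choosing a true disjunct at each vertex of $H$ produces one. We shall replace the rule by a relation $R_{G}$ and the matrix by an operation $\varphi_{H}$, and use the same choice of disjuncts to find out when $\varphi_{H}$ preserves $R_{G}$.

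  We run the above test in many factors of a product at once. Each factor also checks one value of a term of an arbitrary finite algebra $\alg{B}$ (Section~\ref{sec: simulation}), and a single failed check is enough to keep the result inside $R_{G}$, much as a formula is inconsistent in a product of non-trivial matrices as soon as it is inconsistent in one factor \cite[Section~3]{prenosil23}. The difficulty is that in an idempotent algebra a failure can usually be repaired by composing once more, which is exactly how local--global properties are proved. We rule this out by adding two small subalgebras which force all the checks to be passed in one application of $\varphi_{H}$ (Section~\ref{sec: algebras}). The resulting algebra satisfies $\Sigma_{G}$, for $G$ without loops, if and only if $H \to G$ and a given map is a term operation of $\alg{B}$ (Section~\ref{sec: relations}).

  It follows, after a separate argument for graphs without edges, that testing $\Sigma_{G}$ is $\EXP$-complete unless $G$ has a loop (Section~\ref{sec: complexity}). It also follows that these conditions are ordered by implication in the same way as graphs are ordered by homomorphisms, and that for $G$ with an edge, $\Sigma_{G}$ remains hard when witnesses are supplied for finitely many conditions in the family which do not imply it.

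  Some ingredients have precedents other than~\cite{prenosil23}. Reductions from the clone membership problem to Maltsev conditions go back to~\cite{fv09} and were brought to idempotent algebras in~\cite{fnv19}. Arithmetic modulo $4$ already underlies the failure of the local--global property in~\cite{kovz20}. Other families of linear conditions indexed by graphs were studied in~\cite{olsak19,bmoopw20}.

\section{Preliminaries}
\label{sec: preliminaries}

  We first fix our terminology and state the three results which we take from the literature. Background on universal algebra may be found in~\cite{bs81} and background on graph homomorphisms in~\cite{hn04}.

  Each algebra has finitely many basic operations, and a finite algebra is presented to an algorithm by their tables. An algebra is \emph{idempotent} if $s(a, \dots, a) = a$ for each basic operation $s$ and each element $a$. Operations act on tuples componentwise. We shall often use the fact that a subset of a product which is closed under the basic operations is closed under all term operations.

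  An algebra \emph{satisfies} a strong Maltsev condition $\Sigma$ if the symbols of $\Sigma$ can be interpreted by term operations so that all of its identities hold. The condition is \emph{linear} if each side of each identity contains at most one occurrence of an operation symbol, and it is \emph{idempotent} if its identities entail that each of its symbols is idempotent. We say that $\Sigma$ \emph{implies} $\Sigma'$ if every algebra which satisfies $\Sigma$ satisfies~$\Sigma'$. The problem $\Test(\Sigma)$ asks whether a given finite idempotent algebra satisfies~$\Sigma$. Hardness is understood with respect to polynomial-time many-one reductions.

\begin{fact} \label{fact: upper bound}
  $\Test(\Sigma)$ is in $\EXP$ for each strong Maltsev condition $\Sigma$.
\end{fact}

\begin{proof}
  The $k$-ary term operations of $\alg{A}$ form the subalgebra of $\alg{A}^{A^{k}}$ generated by the projections. For fixed $k$, this subalgebra can be listed in exponential time. It remains to try all interpretations of the finitely many symbols of $\Sigma$.
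\end{proof}

  An \emph{instance} is a pair $I = \pair{\alg{B}}{g}$, where $\alg{B}$ is a finite algebra with at least two elements, not necessarily idempotent, and $g\colon B \to B$ is a map. The instance is \emph{positive} if $g$ is a unary term operation of $\alg{B}$, and \emph{negative} otherwise. The following theorem goes back to Friedman. It is proved by Bergman, Juedes \& Slutzki~\cite{bjs99} and used in this form in~\cite{fv09}.

\begin{theorem} \label{thm: clone membership}
  Deciding whether an instance is positive is $\EXP$-complete.
\end{theorem}

  An idempotent ternary operation $w$ is a \emph{weak near-unanimity operation} if it satisfies $w(x, y, y) \approx w(y, x, y) \approx w(y, y, x)$.

\begin{theorem}[\cite{kazda21}] \label{thm: wnu}
  It can be decided in polynomial time whether a finite idempotent algebra has a ternary weak near-unanimity term operation.
\end{theorem}

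  A \emph{graph} is a non-empty finite set $X$ with a symmetric adjacency relation. Loops are allowed, and a graph which has none is \emph{loopless}. A set $T \subseteq X$ is \emph{independent} if no two vertices of $T$, distinct or not, are adjacent. The set of independent sets of $G$ is denoted $\Ind G$. We write $H \to G$ if there is a homomorphism from $H$ to $G$, i.e.\ a map which preserves adjacency. This relation induces the \emph{homomorphism order}. The complete loopless graph on $n$ vertices is denoted $K_{n}$.

\begin{theorem}[see \cite{hn04}] \label{thm: universality}
  Every countable partial order is isomorphic to a suborder of the homomorphism order on loopless graphs.
\end{theorem}

\section{Maltsev conditions indexed by graphs}
\label{sec: conditions}

  In this section, we introduce the conditions $\Sigma_{G}$ and deal with the easy implications among them. Given a graph $G$ with vertex set $X$ and a set $T \subseteq X$, let $[x, y]_{T}$ be the $X$-indexed tuple which has $x$ at the vertices in $T$ and $y$ elsewhere.

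\begin{definition}
  The condition $\Sigma_{G}$ has two ternary symbols $w$ and $h$ and a symbol $f$ of arity $1 + |X|$. Its identities are
\begin{align}
  & w(x, y, y) \approx w(y, x, y) \approx w(y, y, x) \approx h(x, y, x), \label{eq: wnu} \\
  & f(y, [x, y]_{X}) \approx h(y, x, x), \label{eq: link} \\
  & f(y, [x, y]_{T}) \approx y \quad \text{ for each } T \in \Ind G. \label{eq: independent}
\end{align}
\end{definition}

  Each $\Sigma_{G}$ is linear. It is also idempotent: \eqref{eq: independent} for $T = \emptyset$ makes $f$ idempotent, and then \eqref{eq: link} and \eqref{eq: wnu} do the same for $h$ and $w$.

\begin{fact} \label{fact: implication}
  If $H \to G$, then $\Sigma_{H}$ implies $\Sigma_{G}$.
\end{fact}

\begin{proof}
  Let $c\colon H \to G$ be a homomorphism and let $w$, $h$, $f$ witness $\Sigma_{H}$. Take $f'(y, (x_{v})_{v \in G}) \assign f(y, (x_{c(u)})_{u \in H})$. Then $f'(y, [x, y]_{T}) = f(y, [x, y]_{c^{-1}[T]})$, and $c^{-1}[T]$ is independent if $T$ is. Thus $w$, $h$, $f'$ witness $\Sigma_{G}$.
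\end{proof}

  The two ends of the homomorphism order give simpler conditions.

\begin{fact} \label{fact: loop}
  If $G$ has a loop, then an algebra satisfies $\Sigma_{G}$ if and only if it has a ternary weak near-unanimity term operation.
\end{fact}

\begin{proof}
  Let $w$ be such an operation and let $u$ be a vertex with a loop. No independent set contains $u$, so we may take $h(x, y, z) \assign w(x, y, y)$ and $f(y, \bar{x}) \assign w(y, x_{u}, x_{u})$. The converse is clear.
\end{proof}

\begin{fact} \label{fact: no edges}
  If $G$ has no edges, then $\Sigma_{G}$ is equivalent to the condition which consists of \eqref{eq: wnu} and $h(y, x, x) \approx y$.
\end{fact}

\begin{proof}
  The set $X$ is independent, so \eqref{eq: link} and \eqref{eq: independent} yield $h(y, x, x) \approx y$. Conversely, take $f$ to be the first projection.
\end{proof}

  The purpose of \eqref{eq: wnu} is to pin down one value of $h$ modulo $4$. An operation on $\mathbb{Z}_{4}$ will be called \emph{affine} if it has the form $\sum_{i} a_{i} x_{i}$ with $\sum_{i} a_{i} = 1$. Compositions of affine operations are affine.

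\begin{lemma} \label{lemma: mod 4}
  If affine operations $w$ and $h$ on $\mathbb{Z}_{4}$ satisfy \eqref{eq: wnu}, then $h(0, 1, 0) = 2$.
\end{lemma}

\begin{proof}
  Taking $x = 1$ and $y = 0$ shows that the three coefficients of $w$ are equal. Their sum is $1$, so each of them is $3$. Therefore $h(0, 1, 0) = w(0, 1, 1) = 2$.
\end{proof}

\section{Simulating an algebra by idempotent operations}
\label{sec: simulation}

  From now on we fix an instance $I = \pair{\alg{B}}{g}$. We describe idempotent operations which evaluate the unary terms of $\alg{B}$ when two control arguments tell them to.

  Let $Z$ be the set $B$ together with three new elements $\blank$, $\full$, and $\err$. We equip it with the semilattice operation
\begin{align*}
  x \sqcup y & \assign \begin{cases} x & \text{if } x = y, \\ \full & \text{if } \full \in \{ x, y \}, \\ \err & \text{otherwise.} \end{cases}
\end{align*}
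  For each $b \in B$ we take a separate copy $Z_{b}$ of $Z$, called a \emph{block}. On $Z_{b}$ we define a binary operation $\iota$ and, for each $k$-ary basic operation $s$ of $\alg{B}$, a $(k+2)$-ary operation $\sigma_{s}$:
\begin{align*}
  \iota(y, x) & \assign \begin{cases} b & \text{if } \pair{y}{x} = \pair{\blank}{\full}, \\ y & \text{otherwise,} \end{cases} \\
  \sigma_{s}(y, x, \bar{z}) & \assign \begin{cases} s(\bar{z}) & \text{if } \pair{y}{x} = \pair{\blank}{\full} \text{ and } \bar{z} \in B^{k}, \\ \err & \text{if } \pair{y}{x} = \pair{\blank}{\full} \text{ and } \bar{z} \notin B^{k}, \\ y & \text{otherwise.} \end{cases}
\end{align*}
  These operations are idempotent, and only $\iota$ depends on the block.

\begin{fact} \label{fact: simulation}
  For each unary term $t$ of $\alg{B}$ there is a binary term $\hat{t}$ in the symbols $\iota$ and $\sigma_{s}$ such that $\hat{t}(\blank, \full) = t(b)$ in each block $Z_{b}$.
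\end{fact}

\begin{proof}
  Translate the variable as $\iota(y, x)$ and $s(t_{1}, \dots, t_{k})$ as $\sigma_{s}(y, x, \hat{t}_{1}, \dots, \hat{t}_{k})$.
\end{proof}

  We also need to know that different blocks cannot be made to evaluate different terms. Let $P \assign \prod_{b \in B} Z_{b}$. We view its elements as maps $B \to Z$, and write $\Blank$ and $\Full$ for the constant maps with values $\blank$ and $\full$. To \emph{blur} a map is to replace some of its values (possibly none or all of them) by $\err$.

\begin{definition}
  An element of $P$ is \emph{coherent} if it is $\Full$, or it is obtained by blurring $\Blank$, or it is obtained by blurring a unary term operation of $\alg{B}$.
\end{definition}

  The following observations are immediate.

\begin{fact} \label{fact: coherent}
  Let $a \in P$ be coherent.
\begin{enumerate}
\item If $a \neq \Full$, then $a$ does not take the value $\full$, and each blurring of $a$ is coherent.
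\item If $a = g$, then the instance $I$ is positive.
\end{enumerate}
\end{fact}

\begin{lemma} \label{lemma: coherent closed}
  The set of coherent elements is closed under $\sqcup$, $\iota$, and each $\sigma_{s}$.
\end{lemma}

\begin{proof}
  Let all arguments be coherent. If $a$ or $a'$ is $\Full$, then so is $a \sqcup a'$. Otherwise $a \sqcup a'$ is a blurring of $a$.

  Now consider $\iota(y, x)$ and $\sigma_{s}(y, x, z_{1}, \dots, z_{k})$. Both are equal to $y$ unless $x = \Full$ and $y$ takes the value $\blank$, in which case $y$ is a blurring of $\Blank$. In this case $\iota(y, x)$ is a blurring of the identity map. If some $z_{i}$ takes no value in $B$, then $\sigma_{s}(y, x, z_{1}, \dots, z_{k})$ is constantly $\err$. Otherwise each $z_{i}$ is a blurring of a unary term operation $t_{i}$, and the result is a blurring of $s(t_{1}, \dots, t_{k})$.
\end{proof}

\section{Constructing idempotent algebras from graphs}
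\label{sec: algebras}

  Let $H$ be a loopless graph with at least one edge, and let $\class{K}$ be a finite set of such graphs. We now define an idempotent algebra $\alg{A}(I, H, \class{K})$. Nothing essential is lost by taking $\class{K} = \emptyset$ on a first reading.

  The universe is the disjoint union of the following \emph{parts}: the set $L \assign \mathbb{Z}_{4}$, the chain $V \assign \{ 0 < 1 < 2 \}$, and the blocks $Z_{b}$ for $b \in B$. Each part will be a subalgebra. A tuple is \emph{mixed} if its entries do not all lie in one part. We fix an arbitrary element $o$ of the universe to serve as a default value on mixed tuples. On $V$ we use the auxiliary notation
\begin{align*}
  y \lhd x & \assign \begin{cases} 1 & \text{if } \pair{y}{x} = \pair{0}{2}, \\ y & \text{otherwise.} \end{cases}
\end{align*}

  The first two basic operations are ternary. They take the value $o$ on mixed tuples, and on the parts they are defined as follows:
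\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
  & on $L$ & on $V$ & on $Z_{b}$ \\ \hline
  $\mu(y, x, x')$ & $3(y + x + x')$ & $\max(y, x, x')$ & $y \sqcup x \sqcup x'$ \\ \hline
  $\eta(y, x, x')$ & $y + 2x + 2x'$ & \begin{tabular}{c} $y \lhd x$ if $x = x'$, \\ $\max(y, x, x')$ if $x \neq x'$ \end{tabular} & $y \sqcup x \sqcup x'$
\end{tabular}
\end{center}
  Next come the operations $\iota$ and $\sigma_{s}$, which we have already defined on the blocks. On $L$ and on $V$ they return their first argument, and on mixed tuples they return $o$.

  The graph $H$ contributes an operation $\varphi_{H}(y, \bar{x}, z)$, where the tuple $\bar{x}$ is indexed by the vertices of $H$. On $L$ its value is $y$, and on $V$ its value is $y \lhd \min \bar{x}$. On a mixed tuple its value is $o$ if $\bar{x}$ is constant and $y$ otherwise. On the block $Z_{b}$, we put $M \assign \set{u \in H}{x_{u} = \full}$ and apply the first of the following clauses which fits:
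\begin{enumerate}
\item[(a)] if $\bar{x}$ is constant with value $x$, the result is $y \sqcup x$,
\item[(b)] if $y = \blank$ and $M$ is not independent, the result is $\err$,
\item[(c)] if $y = \blank$, $M \neq \emptyset$, and $z \neq g(b)$, the result is $\err$,
\item[(d)] otherwise the result is $y$.
\end{enumerate}
  Finally, each $K \in \class{K}$ contributes an operation $\psi_{K}(y, \bar{x})$. It is defined in the same way as $\varphi_{K}$, except that the argument $z$ and clause (c) are omitted.

  All of these operations are idempotent, and all of them are affine on $L$. The following fact can be read off the definitions.

\begin{fact} \label{fact: first argument}
  On each block, the operations $\iota$, $\sigma_{s}$, $\varphi_{H}$, and $\psi_{K}$ return $\full$ if their first argument is $\full$, and they return $\blank$ only if their first argument is $\blank$.
\end{fact}

\begin{proposition} \label{prop: positive}
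  The basic operations $\mu$, $\eta$, $\psi_{K}$ of $\alg{A}(I, H, \class{K})$ witness $\Sigma_{K}$ for each $K \in \class{K}$. The operation $\mu$ is a weak near-unanimity operation. If $I$ is positive, then $\alg{A}(I, H, \class{K})$ also satisfies $\Sigma_{H}$.
\end{proposition}

\begin{proof}
  We first check \eqref{eq: wnu} for $w \assign \mu$ and $h \assign \eta$. By idempotence, we may assume throughout that $x \neq y$. The common value of the four terms is then $3x + 2y$ on $L$, $\max(x, y)$ on $V$, $x \sqcup y$ on a block, and $o$ if $x$ and $y$ lie in different parts.

  Suppose now that $g$ is given by a unary term $t$ of $\alg{B}$. By iterating $\mu(x, x', x')$ we obtain a term $j(\bar{x})$ which computes the join of the entries of $\bar{x}$ on each block. Let
\begin{align*}
  f(y, \bar{x}) & \assign \varphi_{H}(y, \bar{x}, \hat{t}(y, j(\bar{x}))).
\end{align*}
  If $y$ and the entries of $\bar{x}$ lie in one part, then so does the last argument of $\varphi_{H}$. Both sides of \eqref{eq: link} are therefore equal to $y$ on $L$, to $y \lhd x$ on $V$, and to $y \sqcup x$ on a block. They are both equal to $o$ if $x$ and $y$ lie in different parts.

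  To check \eqref{eq: independent}, let $\bar{x} \assign [x, y]_{T}$ for $T \in \Ind H$. The case $T = \emptyset$ is covered by idempotence. Otherwise $\bar{x}$ takes both of the values $x$ and $y$, because $H$ has an edge. Thus $f(y, \bar{x}) = y$ if $x$ and $y$ lie in different parts or in $L$. The same holds on $V$, since $y = 0$ implies $\min \bar{x} = 0$. On $Z_{b}$, clause (a) does not apply, and clauses (b) and (c) can only apply if $\pair{y}{x} = \pair{\blank}{\full}$. But then $M = T$ is independent and the last argument of $\varphi_{H}$ is $\hat{t}(\blank, \full) = g(b)$ by Fact~\ref{fact: simulation}. Hence clause (d) applies and $f(y, \bar{x}) = y$.

  The same verification works for $f \assign \psi_{K}$, with no assumption on $I$, since $\psi_{K}$ has no clause (c).
\end{proof}

\section{Two invariant relations}
\label{sec: relations}

  Our next task is to show that $\alg{A}(I, H, \class{K})$ satisfies no conditions $\Sigma_{G}$ with $G$ loopless besides those implied by Proposition~\ref{prop: positive}. The first invariant relation transfers Lemma~\ref{lemma: mod 4} from $L$ to $V$. Let
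\begin{align*}
  \rho & \assign \{ \pair{0}{0} \} \cup \{ \pair{1}{0}, \pair{1}{2} \} \cup (\{ 2 \} \times L) \subseteq V \times L.
\end{align*}

\begin{lemma} \label{lemma: rho}
  The relation $\rho$ is closed under the basic operations of $\alg{A}(I, H, \class{K})$.
\end{lemma}

\begin{proof}
  Let the arguments be $\pair{v_{i}}{\ell_{i}} \in \rho$ and let the result be $\pair{v}{\ell}$. The sets $\{ 0 \} \subseteq \{ 0, 2 \} \subseteq L$ are closed under affine operations, so $\pair{v}{\ell} \in \rho$ whenever $v = \max_{i} v_{i}$. This covers $\mu$, and it covers $\eta$ unless $v_{2} = v_{3}$.

  Consider $\eta$ with $v_{2} = v_{3}$, so that $v = v_{1} \lhd v_{2}$ and $\ell = \ell_{1} + 2 \ell_{2} + 2 \ell_{3}$. If $v = 0$, then $v_{1} = 0$ and $v_{2} = v_{3} \leq 1$. Thus $\ell_{1} = 0$ while $\ell_{2}$ and $\ell_{3}$ are even, and $\ell = 0$. If $v = 1$, then $v_{1} \leq 1$, so $\ell_{1}$ and $\ell$ are even.

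  For each of the remaining operations, $\ell = \ell_{1}$ and $v \geq v_{1}$, hence $\pair{v}{\ell} \in \rho$.
\end{proof}

\begin{corollary} \label{cor: forced value}
  If term operations $w$ and $h$ of $\alg{A}(I, H, \class{K})$ satisfy \eqref{eq: wnu}, then $h(0, 2, 2) \neq 0$ in $V$.
\end{corollary}

\begin{proof}
  Apply $h$ to the elements $\pair{0}{0}$, $\pair{2}{1}$, $\pair{2}{0}$ of $\rho$. By Lemma~\ref{lemma: mod 4} the result is $\pair{h(0, 2, 2)}{2}$. It lies in $\rho$, whereas $\pair{0}{2}$ does not.
\end{proof}

  The second relation takes over the role of the explosive rule $(\alpha_{G})$ of~\cite{prenosil23}.

\begin{definition}
  Let $G$ be a loopless graph. The relation $R_{G} \subseteq V \times P^{\Ind G}$ consists of all tuples $\pair{v}{(a_{T})_{T \in \Ind G}}$ such that
\begin{enumerate}
\item[(R1)] each $a_{T}$ is coherent,
\item[(R2)] if $v = 2$, then there is a vertex $p$ of $G$ such that $a_{T} = \Full$ whenever $p \in T$,
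\item[(R3)] if $v \neq 0$, then $a_{T} \neq \Blank$ for some $T$.
\end{enumerate}
  We call $v$ the \emph{level} of the tuple and $a_{T}$ its \emph{$T$-component}.
\end{definition}

  Here (R2) is the disjunction over the vertices of $G$, and (R3) declares a certain situation to be inconsistent. Observe that $\varphi_{H}$ can raise the level from $0$ to $1$, but only if all of the arguments $x_{u}$ have level $2$. A failed attempt to violate (R3) in this way produces a tuple of level $1$. Such a tuple cannot serve as one of the arguments $x_{u}$ in another attempt, and if it is used as the first argument, then its entries other than $\blank$ never become $\blank$. This is why failures cannot be repaired.

\begin{lemma} \label{lemma: coherent phi}
  The set of coherent elements of $P$ is closed under the basic operations of $\alg{A}(I, H, \class{K})$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma: coherent closed}, only $\varphi_{H}$ and $\psi_{K}$ need to be considered. If $y = \Full$ or if $x_{u} = \Full$ for each $u$, then the result is $\Full$. Otherwise neither $y$ nor some $x_{u}$ takes the value $\full$, by Fact~\ref{fact: coherent}. In each block the result is then $y(b)$ or $\err$, whichever clause applies. It is thus a blurring of $y$.
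\end{proof}

\begin{lemma} \label{lemma: r g}
  Let $G$ be a loopless graph such that $K \notto G$ for each $K \in \class{K}$. If $I$ is negative or $H \notto G$, then $R_{G}$ is closed under the basic operations of $\alg{A}(I, H, \class{K})$.
\end{lemma}

\begin{proof}
  Let $r$ be the result of applying a basic operation to elements of $R_{G}$. It satisfies (R1) by Lemma~\ref{lemma: coherent phi}.

  Suppose first that the operation is $\mu$ or $\eta$. Each $T$-component of $r$ is then the join of the $T$-components of the arguments, and some argument $r'$ has a level at least as high as that of $r$. A join is $\full$ if one of the joinands is $\full$, and it is $\blank$ only if all of them are. Thus $r$ inherits (R2) and (R3) from $r'$.

  Now let the operation be one of $\iota$, $\sigma_{s}$, $\varphi_{H}$, $\psi_{K}$. If $r$ has the same level as the first argument, then it inherits (R2) and (R3) from this argument by Fact~\ref{fact: first argument}. Otherwise the operation is $\varphi_{H}$ or $\psi_{K}$, each of the arguments $x_{u}$ has level $2$, and $r$ has level $1$. It only remains to verify (R3) in this case. Suppose for the sake of contradiction that each $T$-component of $r$ is $\Blank$.

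  Consider $r = \varphi_{H}(y, \bar{x}, z)$. For each vertex $u$ of $H$, use (R2) to choose a vertex $c(u)$ of $G$ such that the $T$-component of $x_{u}$ is $\Full$ whenever $c(u) \in T$. Take any $T \in \Ind G$ with $c^{-1}[T] \neq \emptyset$ and any $b \in B$, and look at the computation of $r$ in the coordinate $\pair{T}{b}$. There the set $M$ contains $c^{-1}[T]$, and the result is $\blank$. Clause (a) would give $\full$, and clauses (b) and (c) would give $\err$. Therefore clause (d) applies, the first argument is $\blank$, the set $M$ is independent, and the last argument is $g(b)$. We have shown that for each such $T$,
\begin{enumerate}
\item[(i)] the set $c^{-1}[T]$ is independent in $H$, and
\item[(ii)] the $T$-component of $z$ is equal to $g$.
\end{enumerate}

  If $u$ and $u'$ are adjacent in $H$ but $c(u)$ and $c(u')$ are not adjacent in $G$, then $T \assign \{ c(u), c(u') \}$ is independent because $G$ is loopless, which contradicts (i). Thus $c$ is a homomorphism $H \to G$. Moreover, (ii) applies to $T \assign \{ c(u) \}$ for any $u$. The $T$-component of $z$ is coherent, so $I$ is positive by Fact~\ref{fact: coherent}. These two conclusions together contradict the hypothesis of the lemma.

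  If $r = \psi_{K}(y, \bar{x})$, the same argument establishes (i) with $K$ in place of $H$, and hence $K \to G$. This again contradicts the hypothesis.
\end{proof}

  We can now say exactly which of our conditions hold in the algebra.

\begin{theorem} \label{thm: characterization}
  Let $G$ be a loopless graph. Then $\alg{A}(I, H, \class{K})$ satisfies $\Sigma_{G}$ if and only if either $K \to G$ for some $K \in \class{K}$, or $I$ is positive and $H \to G$.
\end{theorem}

\begin{proof}
  The right-to-left direction follows from Proposition~\ref{prop: positive} and Fact~\ref{fact: implication}. Conversely, suppose that the right-hand side fails and that term operations $w$, $h$, $f$ witness $\Sigma_{G}$. Then $R_{G}$ is closed under $f$ by Lemma~\ref{lemma: r g}.

  Let $r_{0}$ be the tuple of level $0$ whose $T$-components are all $\Blank$. For each vertex $p$ of $G$, let $r_{p}$ be the tuple of level $2$ whose $T$-component is $\Full$ if $p \in T$ and $\Blank$ otherwise. These tuples lie in $R_{G}$, since each singleton $\{ p \}$ is independent. Consider $r \assign f(r_{0}, (r_{p})_{p \in G})$. By \eqref{eq: link} its level is $h(0, 2, 2)$, which is not $0$ by Corollary~\ref{cor: forced value}. By \eqref{eq: independent} its entry in each coordinate $\pair{T}{b}$ is $f(\blank, [\full, \blank]_{T}) = \blank$. Thus $r$ violates (R3), a contradiction.
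\end{proof}

\section{The complexity of the conditions $\Sigma_{G}$}
\label{sec: complexity}

  Theorem~\ref{thm: characterization} does not yield hard instances for graphs without edges. Indeed, by Corollary~\ref{cor: forced value} and Fact~\ref{fact: no edges} none of the above algebras satisfies $\Sigma_{K_{1}}$. For this exceptional case we drop the part $V$ and let $L$ measure the level.

  The algebra $\alg{A}'(I)$ has the parts $L$ and $Z_{b}$ for $b \in B$, with a default element $o$ chosen among them. Its basic operations are $\mu$, $\iota$, and $\sigma_{s}$, defined as before, and one more operation $\pi(y, x, x', z)$. On $L$ its value is $y + 2x + 2x'$. On a mixed tuple its value is $y$ if $x = x'$ and $o$ otherwise. On $Z_{b}$,
\begin{align*}
  \pi(y, x, x', z) & \assign \begin{cases} y \sqcup x \sqcup x' & \text{if } x \neq x', \\ \err & \text{if } x = x' = \full \text{, } y = \blank \text{, and } z \neq g(b), \\ y & \text{otherwise.} \end{cases}
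\end{align*}
  This algebra is again idempotent, and Fact~\ref{fact: first argument} also holds for $\pi$.

\begin{proposition} \label{prop: no edges}
  $\alg{A}'(I)$ satisfies $\Sigma_{K_{1}}$ if and only if $I$ is positive.
\end{proposition}

\begin{proof}
  We use the form of $\Sigma_{K_{1}}$ given by Fact~\ref{fact: no edges}. If $g$ is given by a term $t$, take $w \assign \mu$ and $h(y, x, x') \assign \pi(y, x, x', \hat{t}(y, x))$. For $x \neq y$, the terms in \eqref{eq: wnu} have the common value $3x + 2y$ on $L$, $x \sqcup y$ on a block, and $o$ if $x$ and $y$ lie in different parts. The identity $h(y, x, x) \approx y$ could only fail for $\pair{y}{x} = \pair{\blank}{\full}$ in some block $Z_{b}$, but there $\hat{t}(y, x) = g(b)$.

  Suppose now that $I$ is negative. Let $R$ be the set of all $\pair{\ell}{a} \in L \times P$ such that $a$ is coherent, $a = \Full$ if $\ell$ is odd, and $a \neq \Blank$ if $\ell \neq 0$. We claim that $R$ is closed under the basic operations. They preserve coherence by Lemma~\ref{lemma: coherent closed} and the following observation: for coherent arguments, $\pi(y, x, x', z)$ is $\Full$ if $y = \Full$ or if exactly one of $x$ and $x'$ is $\Full$, and otherwise it is a blurring of $y$.

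  To check the other two requirements, let the arguments be $\pair{\ell_{i}}{a_{i}} \in R$ and let the result be $\pair{\ell}{a}$. For $\mu$, if $\ell$ is odd (non-zero), then so is some $\ell_{i}$, and the requirements pass from $a_{i}$ to the join $a$. For $\iota$ and $\sigma_{s}$ we have $\ell = \ell_{1}$ and Fact~\ref{fact: first argument} applies. For $\pi$, if $\ell$ is odd, then so is $\ell_{1}$, hence $a_{1} = \Full$ and $a = \Full$. If $a = \Blank$, then $a_{1} = \Blank$ and $a_{2} = a_{3}$, and in particular $\ell_{1} = 0$. Were $\ell_{2}$ or $\ell_{3}$ odd, we would have $a_{2} = a_{3} = \Full$ and therefore $a_{4} = g$, which is impossible by Fact~\ref{fact: coherent}. Thus both are even and $\ell = 0$. This proves the claim.

  If $w$ and $h$ witnessed $\Sigma_{K_{1}}$, then by Lemma~\ref{lemma: mod 4} the operation $h$ would map the elements $\pair{0}{\Blank}$, $\pair{1}{\Full}$, $\pair{0}{\Full}$ of $R$ to $\pair{2}{\Blank}$, which is not in $R$.
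\end{proof}

\begin{fact} \label{fact: polynomial}
  For fixed $H$ and $\class{K}$, the algebras $\alg{A}(I, H, \class{K})$ and $\alg{A}'(I)$ can be computed from $I$ in polynomial time.
\end{fact}

\begin{proof}
  If $|B| = n \geq 2$, then each of these algebras has at most $7 + n(n+3) \leq n^{5}$ elements. For a $k$-ary operation $s$, whose table has $n^{k}$ entries, the table of $\sigma_{s}$ thus has at most $n^{5(k+2)}$ entries. The number and the arities of the remaining operations do not depend on $I$. Each entry is computed directly from the definitions.
\end{proof}

  Putting the pieces together yields our main result.

\begin{theorem} \label{thm: dichotomy}
  Let $G$ be a graph. If $G$ has a loop, then $\Test(\Sigma_{G})$ is in $\mathrm{P}$. Otherwise $\Test(\Sigma_{G})$ is $\EXP$-complete.
\end{theorem}

\begin{proof}
  The first claim follows from Fact~\ref{fact: loop} and Theorem~\ref{thm: wnu}. Let $G$ be loopless. The problem is in $\EXP$ by Fact~\ref{fact: upper bound}. If $G$ has an edge, then by Theorem~\ref{thm: characterization} the instance $I$ is positive if and only if $\alg{A}(I, G, \emptyset)$ satisfies $\Sigma_{G}$. If it has none, then by Proposition~\ref{prop: no edges} and Fact~\ref{fact: no edges} the same holds for $\alg{A}'(I)$. Hardness now follows from Fact~\ref{fact: polynomial} and Theorem~\ref{thm: clone membership}.
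\end{proof}

\begin{corollary}
  There is a strong linear idempotent Maltsev condition $\Sigma$ in two variables and two ternary symbols such that $\Test(\Sigma)$ is $\EXP$-complete, and therefore not in $\mathrm{P}$.
\end{corollary}

\begin{proof}
  Take the condition of Fact~\ref{fact: no edges}. The time hierarchy theorem implies that $\mathrm{P} \neq \EXP$.
\end{proof}

  The theorem says nothing about minority terms or symmetric terms, and we do not know whether these can be tested in polynomial time. On the other hand, the hard conditions which it does provide are far from being variants of a single one.

\begin{theorem} \label{thm: order}
  The following are equivalent for graphs $H$ and $G$:
\begin{enumerate}
\item $H \to G$,
\item $\Sigma_{H}$ implies $\Sigma_{G}$,
\item each finite idempotent algebra which satisfies $\Sigma_{H}$ satisfies $\Sigma_{G}$.
\end{enumerate}
\end{theorem}

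\begin{proof}
  By Fact~\ref{fact: implication} it suffices to show that (3) fails if $H \notto G$. In that case $G$ is loopless and $H$ has an edge. If $H$ is loopless, take a positive instance $I$. Then $\alg{A}(I, H, \emptyset)$ satisfies $\Sigma_{H}$ but not $\Sigma_{G}$ by Theorem~\ref{thm: characterization}. If $H$ has a loop, take a negative instance $I$. Then $\alg{A}(I, K_{2}, \emptyset)$ satisfies $\Sigma_{H}$ by Proposition~\ref{prop: positive} and Fact~\ref{fact: loop}, and it fails $\Sigma_{G}$ by Theorem~\ref{thm: characterization}.
\end{proof}

\begin{corollary}
  Every countable partial order is isomorphic to a set of strong linear idempotent Maltsev conditions $\Sigma$, ordered by implication, for each of which $\Test(\Sigma)$ is $\EXP$-complete.
\end{corollary}

\begin{proof}
  Combine Theorems~\ref{thm: universality}, \ref{thm: dichotomy}, and~\ref{thm: order}.
\end{proof}

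  Nor does it help to be given terms for other conditions in the family, as long as they do not settle the matter outright.

\begin{corollary}
  Let $G$ be a loopless graph with an edge, and let $\class{K}$ be a finite set of loopless graphs such that $K \notto G$ for each $K \in \class{K}$. Then $\Test(\Sigma_{G})$ is $\EXP$-complete even for algebras whose basic operations include witnesses for all of the conditions $\Sigma_{K}$ with $K \in \class{K}$.
\end{corollary}

\begin{proof}
  Each $K \in \class{K}$ has an edge, since $K \notto G$. The algebras $\alg{A}(I, G, \class{K})$ have the required basic operations by Proposition~\ref{prop: positive}, and by Theorem~\ref{thm: characterization} they satisfy $\Sigma_{G}$ exactly when $I$ is positive.
\end{proof}

  Lastly, the negative instances fail all of the conditions $\Sigma_{G}$ with $G$ loopless at once, so hardness extends to whatever lies in between.

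\begin{corollary}
  Let $\Pi$ be a property of finite idempotent algebras. Suppose that each such algebra which satisfies $\Sigma_{K_{2}}$ has the property $\Pi$, and that each algebra with the property $\Pi$ satisfies $\Sigma_{G}$ for some loopless graph $G$, which may depend on the algebra. Then deciding $\Pi$ is $\EXP$-hard.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm: characterization}, the algebra $\alg{A}(I, K_{2}, \emptyset)$ satisfies $\Sigma_{K_{2}}$ if $I$ is positive, and it satisfies no $\Sigma_{G}$ with $G$ loopless if $I$ is negative. It thus has the property $\Pi$ if and only if $I$ is positive.
\end{proof}

\end{document}
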